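\documentclass{amsart}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Note}[Thm]{Note}
\numberwithin{equation}{section}

\newcommand{\ifft}{\int_{-\infty}^{\infty}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rational Landen transformations by partial fractions]
{Rational Landen transformations on $\mathbb{R}$\\ by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 33}

\begin{abstract}
Manna and Moll gave explicit transformations, of every order $m$, on the
coefficients of a rational function that preserve its integral over the real
line. We give a short proof of their theorem. Their numerator comes from a
linear map that divides exponents by $m$ and rounds down. As a result, the
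transformation moves each pole within its half-plane and keeps its residue.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

A Landen transformation changes the parameters of a definite integral without
changing its value. The classical one acts on an elliptic integral and leads to
the arithmetic-geometric mean. Boros and Moll \cite{BM} found an analogue for
even rational functions on a half-line. Manna and Moll \cite{MM} then treated
the integral over $\mathbb{R}$ of $B/A$, where
\begin{equation} \label{data}
A(x) = \sum_{k=0}^{p} a_{k}x^{p-k} \quad \text{and} \quad
B(x) = \sum_{k=0}^{p-2} b_{k}x^{p-2-k}.
\end{equation}
Throughout, the coefficients are real, $a_{0} \neq 0$, the degree
$p = 2\nu$ is even and positive, and $A$ does not vanish on $\mathbb{R}$.
Repeated zeros are allowed.

Fix an integer $m \geq 1$ and define real polynomials $P = P_{m}$ and
$Q = Q_{m}$ by
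\begin{equation} \label{PQ}
(x \pm i)^{m} = P(x) \pm i\,Q(x).
\end{equation}
Thus $P$ is monic of degree $m$ and $Q$ has degree $m-1$. The transformation of
order $m$ begins by multiplying $A$ and $B$ by a polynomial $Z$ chosen so that
\begin{equation} \label{system}
AZ = \sum_{l=0}^{p} e_{l}P^{p-l}Q^{l}.
\end{equation}
The main result of \cite{MM}, Theorem 6.3 there, is the identity
\begin{equation} \label{main}
\ifft \frac{B(x)}{A(x)} \, dx = \ifft \frac{J(x)}{H(x)} \, dx,
\end{equation}
where $H(x) = \sum_{l} e_{l}x^{p-l}$ and $J$ is an explicit multiple sum in the
coefficients of $BZ$. The full statement is Theorem \ref{thm-main} below.

The proof in \cite{MM} substitutes $x = \cot\theta$, expands the numerator in
multiple angles, removes most of the resulting integrals by averaging, rescales
the angle, and returns to a rational integrand with the help of Gauss's
hypergeometric sum. It is written out for odd $m$, and the case of even $m$ is
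stated without details.

A second approach is due to Hubbard and Moll \cite{HM}, who interpret the
transformation of order $2$ as the direct image of a $1$-form under a branched
cover. Applied to $P/Q$, their lemmas show that a new rational integrand exists
for every $m$; see \cite[Section 5]{survey}. For the formula for $J$, both that
survey and the numerical study \cite{iter} refer back to \cite{MM}. The
numerical method is also the subject of \cite{MMMS}. The map $P/Q$ is conjugate
to $z^{m}$, and Joyce, Kawaguchi and Silverman \cite{JKS} study the
corresponding averages over roots of unity.

The proof given here makes no change of variables in the integral. It uses no
trigonometry, no averaging and no branched cover, and the parity of $m$ plays no
role. It rests on one linear map, which preserves top coefficients and turns a
factor $P - yQ$ into $x - y$. Both properties can be read off its definition,
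and together they allow us to transform partial fractions one at a time. This
map and its use appear to be new. The polynomials $H$ and $Z$ and the formula
for $J$ are those of \cite{MM}, and the coordinate $(x+i)/(x-i)$ is used in both
\cite{HM} and \cite{MM}. That a direct image preserves sums of residues is
classical; this motivates the argument but is not used in it.

Section \ref{sec-example} shows the idea on a quadratic. The linear map is
defined in Section \ref{sec-maps} and the denominator in Section
\ref{sec-denom}. Section \ref{sec-invariance} proves \eqref{main}, and Section
\ref{sec-coeff} expands the numerator in powers of $x$ to obtain the formula of
\cite{MM}. Section \ref{sec-quartic} works out a case with repeated poles.

\section{An example} \label{sec-example}

Let $m = 2$, so that $P/Q = (x^{2}-1)/(2x)$, and consider
\[
\frac{1}{x^{2}-2x+2} =
\frac{1}{2i} \left( \frac{1}{x-(1+i)} - \frac{1}{x-(1-i)} \right).
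\]
The function $P/Q$ sends the poles $1 \pm i$ to $(1 \pm 3i)/4$. Moving the poles
to these points, with the same residues, produces
\[
\frac{1}{2i} \left( \frac{1}{x-(1+3i)/4} - \frac{1}{x-(1-3i)/4} \right)
= \frac{6}{8x^{2}-4x+5}.
\]
Neither pole has changed half-plane, so the integral is still $\pi$. The new
function is exactly the one given by \cite[Example 7.1]{MM}. We show next that
the general transformation works in the same way.

\section{A family of linear maps} \label{sec-maps}

Let $V_{k}$ be the space of complex polynomials of degree less than $k$. The
\emph{top coefficient} of an element of $V_{k}$ is its coefficient of
$x^{k-1}$, which may be zero. Put $u = x+i$ and $v = x-i$, so that
\begin{equation} \label{uv}
x = \frac{u+v}{2}, \quad 1 = \frac{u-v}{2i}, \qquad
P = \frac{u^{m}+v^{m}}{2}, \quad Q = \frac{u^{m}-v^{m}}{2i}.
\end{equation}
By the first two identities, the $k$ products $u^{a}v^{b}$ with $a+b = k-1$ span
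$V_{k}$. They therefore form a basis, and each has top coefficient $1$.

\begin{Definition}
For $k \geq 1$, the linear map $\Lambda_{k}: V_{mk} \to V_{k}$ is given by
\begin{equation} \label{floor}
\Lambda_{k}(u^{a}v^{b}) = u^{\lfloor a/m \rfloor} v^{\lfloor b/m \rfloor},
\qquad a+b = mk-1.
\end{equation}
\end{Definition}

The remainders of $a$ and $b$ modulo $m$ add up to $m-1$, so the quotients add
up to $k-1$. Hence $\Lambda_{k}$ sends basis elements to basis elements.

\begin{Lem} \label{lem-rules}
The map $\Lambda_{k}$ preserves top coefficients and sends real polynomials to
real polynomials. For $G \in V_{mk}$,
\begin{equation} \label{rules}
\Lambda_{k+1}(PG) = x\,\Lambda_{k}(G) \quad \text{and} \quad
\Lambda_{k+1}(QG) = \Lambda_{k}(G).
\end{equation}
\end{Lem}

\begin{proof}
Top coefficients are preserved because they equal $1$ on both bases.
Conjugation of coefficients interchanges $u$ and $v$, so it commutes with
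$\Lambda_{k}$. By \eqref{floor}, we have
$\Lambda_{k+1}(u^{m}G) = u\Lambda_{k}(G)$ and
$\Lambda_{k+1}(v^{m}G) = v\Lambda_{k}(G)$. Add and subtract these, using
\eqref{uv}.
\end{proof}

\section{The new denominator} \label{sec-denom}

\begin{Lem} \label{lem-half}
If $z$ is not real, then $Q(z) \neq 0$, and the imaginary parts of $z$ and
$y = P(z)/Q(z)$ have the same sign.
\end{Lem}

\begin{proof}
The sign of $\im z$ is that of $|z+i| - |z-i|$. By \eqref{PQ}, this difference
would vanish if $Q(z) = 0$. The second claim follows from
$y \pm i = (z \pm i)^{m}/Q(z)$.
\end{proof}

Let $x_{1}, \ldots, x_{p}$ be the zeros of $A$, listed with multiplicity. Put
$y_{j} = P(x_{j})/Q(x_{j})$ and $e_{0} = a_{0}^{m} \prod_{j} Q(x_{j}) \neq 0$,
and define
\begin{align}
H &= e_{0} \prod_{j=1}^{p} (x - y_{j}) = \sum_{l=0}^{p} e_{l}x^{p-l},
\label{defH} \\
E &= e_{0} \prod_{j=1}^{p} (P - y_{j}Q) = \sum_{l=0}^{p} e_{l}P^{p-l}Q^{l}.
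\label{defE}
\end{align}
Thus $e_{l}$ is $(-1)^{l}e_{0}$ times the $l$-th elementary symmetric function
of the $y_{j}$, as in \cite{MM}. Equivalently, $H$ is the resultant in $z$ of
$A(z)$ and $P(z) - xQ(z)$, as in \cite{survey}. In particular, the $e_{l}$ are
integer polynomials in the $a_{k}$, and so are real.

The factor $P - y_{j}Q$ vanishes at $x_{j}$, so
\[
Z_{j} = \frac{P - y_{j}Q}{x - x_{j}}
\]
is a monic polynomial of degree $m-1$. Hence
$Z = E/A = (e_{0}/a_{0})\,Z_{1} \cdots Z_{p}$ is a real polynomial that solves
\eqref{system}. The product $C = BZ$ has degree at most $mp-2$.

\section{The invariance of the integral} \label{sec-invariance}

Define the new numerator by
\begin{equation} \label{defJ}
J = \Lambda_{p}(C) = \Lambda_{p}\left( E \cdot \frac{B}{A} \right).
\end{equation}
The top coefficient of $C \in V_{mp}$ is zero. By Lemma \ref{lem-rules}, $J$ is
a real polynomial of degree at most $p-2$. Since $\Lambda_{p}$ is linear, we may
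compute $J/H$ one partial fraction at a time.

\begin{Prop} \label{prop-move}
Let $S \subseteq \{1, \ldots, p\}$ have $k \geq 1$ elements and let
$N \in V_{k}$. There is $N^{*} \in V_{k}$, with the same top coefficient as $N$,
such that
\[
\frac{1}{H} \, \Lambda_{p}\left( E \cdot
\frac{N}{\prod_{j \in S}(x - x_{j})} \right)
= \frac{N^{*}}{\prod_{j \in S}(x - y_{j})}.
\]
\end{Prop}

\begin{proof}
The polynomial $G = N \prod_{j \in S} Z_{j} \in V_{mk}$ has the same top
coefficient as $N$, and therefore so does $N^{*} = \Lambda_{k}(G)$. By
\eqref{rules}, applied once for each $j \notin S$, the left-hand side is
\[
\frac{1}{H} \, \Lambda_{p}\Big( e_{0}\,G \prod_{j \notin S} (P - y_{j}Q) \Big)
= \frac{e_{0}N^{*}}{H} \prod_{j \notin S} (x - y_{j})
= \frac{N^{*}}{\prod_{j \in S}(x - y_{j})}. \qedhere
\]
\end{proof}

For $k = 1$ this says that $\rho/(x - x_{j})$ becomes $\rho/(x - y_{j})$, as in
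Section \ref{sec-example}.

\begin{Cor} \label{cor-inv}
The functions $B/A$ and $J/H$ have the same integral over $\mathbb{R}$.
\end{Cor}

\begin{proof}
Both integrals converge, since $\deg J \leq p-2$ and no $y_{j}$ is real.

Suppose that $D$ is monic of degree $k$, with all its zeros in one half-plane
$\pm \im z > 0$, and that $N \in V_{k}$ has top coefficient $\rho$. Then
\begin{equation} \label{pv}
\lim_{L \to \infty} \int_{-L}^{L} \frac{N(x)}{D(x)} \, dx = \pm \pi i \rho.
\end{equation}
Indeed, the segment may be replaced by the semicircle in the opposite
half-plane, on which $N/D = \rho/x + O(L^{-2})$.

By partial fractions, $B/A$ is a sum of two such quotients, one for the zeros of
$A$ above the axis and one for those below. Proposition \ref{prop-move} and
Lemma \ref{lem-half} write $J/H$ as a sum of two quotients with the same top
coefficients and the same half-planes. Now apply \eqref{pv}.
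\end{proof}

\section{The coefficients of the numerator} \label{sec-coeff}

It remains to expand \eqref{defJ} in powers of $x$. Write $s = mp-2 = 2\lambda$
and $C = \sum_{k=0}^{s} c_{k}x^{s-k}$. The coefficient of $u^{n}v^{a+b-n}$ in
$(u-v)^{a}(u+v)^{b}$ is
\begin{equation} \label{defT}
T_{n}(a,b) = \sum_{j=0}^{n} (-1)^{a-n+j} \binom{a}{n-j} \binom{b}{j},
\end{equation}
so \eqref{uv} gives
\[
C = \frac{1}{2^{s}} \sum_{k=0}^{s} i^{-k} c_{k}
\sum_{n=0}^{s} T_{n}(k,s-k) \, u^{n}v^{s-n}.
\]
To apply $\Lambda_{p}$, use
$2i\,u^{n}v^{s-n} = u^{n+1}v^{s-n} - u^{n}v^{s-n+1}$. The two monomials on the
right have the same image unless $m$ divides $n+1$. In that case
$n = \lambda + \alpha m$ with $|\alpha| < \nu$, and
\[
\Lambda_{p}(u^{n}v^{s-n})
= \frac{u^{\nu+\alpha}v^{\nu-\alpha-1} - u^{\nu+\alpha-1}v^{\nu-\alpha}}{2i}
= (1+x^{2})^{\nu-1} w^{\alpha}, \qquad w = \frac{u}{v}.
\]
(This recovers the selection of every $m$-th coefficient that is obtained by
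averaging in \cite{HM,MM,JKS}.) Therefore
\begin{equation} \label{compact}
J = \frac{1}{2^{s}} \sum_{k=0}^{s} \sum_{|\alpha| < \nu} i^{-k} c_{k} \,
T_{\lambda+\alpha m}(k,s-k) \, (1+x^{2})^{\nu-1} w^{\alpha}.
\end{equation}

The powers of $w$ are given by the classical Chebyshev expansions, which follow
from a geometric series. Let $x$ be real and $q = 1/(1+x^{2})$. Then
$w = 1 - 2q + 2ixq$ and $w^{-1} = \overline{w}$. As power series in $t$,
\[
1 + 2\sum_{\alpha \geq 1} w^{\alpha}t^{\alpha} = \frac{1+tw}{1-tw}
= \frac{1 - t^{2} + 4ixqt}{(1-t)^{2} + 4qt},
\]
and the last quotient equals
\[
\sum_{b \geq 0} (-4qt)^{b}
\left[ \frac{1+t}{(1-t)^{2b+1}} + \frac{4ixqt}{(1-t)^{2b+2}} \right].
\]
Compare the coefficients of $t^{\alpha}$, for $\alpha \geq 1$, using
$\binom{\alpha+b}{2b} + \binom{\alpha+b-1}{2b}
= \frac{2\alpha}{\alpha+b}\binom{\alpha+b}{2b}$. With $\beta = \alpha - b$ in
the real part and $\beta = b$ in the imaginary part, the result is
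\begin{align}
\re w^{\alpha} &= \sum_{\beta=0}^{\alpha} (-4)^{\alpha-\beta}
\frac{\alpha}{2\alpha-\beta} \binom{2\alpha-\beta}{\beta}
(1+x^{2})^{\beta-\alpha}, \label{rew} \\
\im w^{\alpha} &= \sum_{\beta=0}^{\alpha-1} (-1)^{\beta} 2^{2\beta+1}
\binom{\alpha+\beta}{2\beta+1} \, x\,(1+x^{2})^{-\beta-1}. \label{imw}
\end{align}

We can now state the theorem of Manna and Moll, for both parities of $m$.

\begin{Thm} \label{thm-main}
Let $A$ and $B$ be as in \eqref{data}, and let $m \geq 1$, $\nu = p/2$ and
$s = mp-2 = 2\lambda$. Define $H$ by \eqref{defH}, $Z$ by \eqref{system} and
$T_{n}$ by \eqref{defT}, and write $BZ = \sum_{k=0}^{s} c_{k}x^{s-k}$. Then
\[
\ifft \frac{B(x)}{A(x)} \, dx = \ifft \frac{J(x)}{H(x)} \, dx,
\]
where
\begin{equation} \label{explicit}
\begin{split}
2^{s}J(x) = {} & \sum_{\gamma=0}^{\nu-1} \binom{\nu-1}{\gamma}
\sum_{j=0}^{\lambda} (-1)^{j}c_{2j}T_{\lambda}(2j,s-2j) \, x^{2\gamma} \\
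& + \sum_{\gamma=0}^{\nu-1} \sum_{j=0}^{\lambda} \sum_{\alpha=1}^{\nu-1}
\sum_{\beta=0}^{\alpha} M_{1} \, x^{2\gamma}
+ \sum_{\gamma=0}^{\nu-2} \sum_{j=0}^{\lambda-1} \sum_{\alpha=1}^{\nu-1}
\sum_{\beta=0}^{\alpha-1} M_{2} \, x^{2\gamma+1}
\end{split}
\end{equation}
and
\begin{align*}
M_{1} = {} & (-1)^{j+\alpha-\beta} c_{2j} \,
\frac{2^{2(\alpha-\beta)}\alpha}{2\alpha-\beta}
\binom{2\alpha-\beta}{\beta} \binom{\nu-\alpha-1+\beta}{\gamma} \\
& \times \left[ T_{\lambda+\alpha m}(2j,s-2j)
+ T_{\lambda-\alpha m}(2j,s-2j) \right], \\
M_{2} = {} & (-1)^{j+\beta} c_{2j+1} \, 2^{2\beta+1}
\binom{\alpha+\beta}{2\beta+1} \binom{\nu-2-\beta}{\gamma} \\
& \times \left[ T_{\lambda+\alpha m}(2j+1,s-2j-1)
- T_{\lambda-\alpha m}(2j+1,s-2j-1) \right].
\end{align*}
\end{Thm}

\begin{proof}
By Corollary \ref{cor-inv}, it is enough to check that $J = \Lambda_{p}(C)$
satisfies \eqref{explicit}. Since $J$ is real, we may take real parts in
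\eqref{compact}. The terms with $\alpha = 0$ give the first sum. Pair the other
terms as $\pm\alpha$, with $1 \leq \alpha \leq \nu-1$, and use
\[
\re\left( i^{-2j}w^{\pm\alpha} \right) = (-1)^{j} \re w^{\alpha}, \qquad
\re\left( i^{-2j-1}w^{\pm\alpha} \right) = \pm(-1)^{j} \im w^{\alpha}.
\]
Insert \eqref{rew} and \eqref{imw}. For $k = 2j$, the binomial expansion of
$(1+x^{2})^{\nu-\alpha-1+\beta}$ gives the terms $M_{1}x^{2\gamma}$. For
$k = 2j+1$, that of $x(1+x^{2})^{\nu-2-\beta}$ gives the terms
$M_{2}x^{2\gamma+1}$.
\end{proof}

\begin{Note}
In \cite{MM}, formula \eqref{explicit} is printed as five sums. To obtain that
form, split each of the last two sums into $\alpha \leq \nu-1-\gamma$ and
$\alpha \geq \nu-\gamma$. Then omit the terms $M_{1}$ with
$\beta < \alpha-\nu+\gamma+1$, in which the factor
$\binom{\nu-\alpha-1+\beta}{\gamma}$ is zero.
\end{Note}

\begin{Note}
The function $J/H$ depends only on $m$ and on the function $B/A$. Suppose that
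$C/E = \widetilde{C}/\widetilde{E}$, where
$\widetilde{E} = \sum_{l=0}^{n} \tilde{e}_{l}P^{n-l}Q^{l} \neq 0$, and put
$\widetilde{H} = \sum_{l} \tilde{e}_{l}x^{n-l}$. Applying $\Lambda_{p+n}$ to
$\widetilde{E}C = E\widetilde{C}$ and using \eqref{rules} gives
$\widetilde{H}J = H\Lambda_{n}(\widetilde{C})$. The expansion in this section
applies to any real $C$ of degree at most $s$. So the theorem holds for every
nonzero real solution of \eqref{system}. It also holds for integrands whose
denominator has real zeros that are cancelled by the numerator, as in
\cite[Example 7.2]{MM}.
\end{Note}

\section{An example with repeated poles} \label{sec-quartic}

Lemma \ref{lem-rules} can be used to compute $J$ directly. Take $m = 2$ and the
integrand of \cite[Section 2]{MM}, with $B = x^{2}+x+1$ and
$A = (x^{2}+3x+10)^{2}$. Here
\[
H = 4(20x^{2}+27x+56)^{2} \quad \text{and} \quad Z = 16(10x^{2}-3x+1)^{2}.
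\]
In terms of $P = x^{2}-1$ and $Q = 2x$,
\[
BZ = -16P^{3} + (808x-40)P^{2}Q + (180x+296)PQ^{2} + (388x-4)Q^{3}.
\]
To apply $\Lambda_{4}$, replace each linear multiplier by its coefficient of
$x$, and then replace $P$ by $x$ and $Q$ by $1$. This gives
$J = 808x^{2}+180x+388$, so
\[
\ifft \frac{x^{2}+x+1}{(x^{2}+3x+10)^{2}} \, dx
= \ifft \frac{202x^{2}+45x+97}{(20x^{2}+27x+56)^{2}} \, dx,
\]
in agreement with \cite{MM}.

\section{Conclusions}

The numerator of the rational Landen transformation on $\mathbb{R}$ is
$\Lambda_{p}(BZ)$. The invariance of the integral, for all orders and all
multiplicities of the poles, follows from Lemma \ref{lem-rules} by partial
fractions. The zeros of $A$ are needed only in the proof: $H$, $Z$ and $J$ are
computed from the coefficients of the integrand.

\begin{thebibliography}{9}

\bibitem{BM}
G. Boros and V. H. Moll,
\emph{Landen transformations and the integration of rational functions},
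Math. Comp. \textbf{71} (2002), 649--668.

\bibitem{HM}
J. Hubbard and V. H. Moll,
\emph{A geometric view of rational Landen transformations},
Bull. London Math. Soc. \textbf{35} (2003), 293--301; arXiv:math/0308233.

\bibitem{JKS}
M. Joyce, S. Kawaguchi and J. H. Silverman,
\emph{Landen transforms as families of (commuting) rational self-maps of
projective space},
Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{9} (2014), 547--584;
arXiv:1308.5355.

\bibitem{MMMS}
D. Manna, L. Medina, V. H. Moll and A. Straub,
\emph{A fast numerical algorithm for the integration of rational functions},
Numer. Math. \textbf{115} (2010), 289--307.

\bibitem{MM}
D. Manna and V. H. Moll,
\emph{Rational Landen transformations on $\mathbb{R}$},
Math. Comp. \textbf{76} (2007), 2023--2043; arXiv:0707.3862. Statement numbers
refer to the arXiv version.

\bibitem{survey}
D. Manna and V. H. Moll,
\emph{Landen survey}, in Probability, Geometry and Integrable Systems,
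MSRI Publications \textbf{55}; arXiv:0707.2500.

\bibitem{iter}
D. Manna and V. H. Moll,
\emph{An iterative method for numerical integration of rational functions},
arXiv:0808.2748.

\end{thebibliography}

\end{document}
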